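\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{M}}

\title[Quantum column operations]{Quantum Fock-Goncharov matrices by column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Douglas and Chekhov-Shapiro that the quantum left and right matrices of a triangle are points of the quantum group $\SL_n^q$. The left matrix is obtained from a diagonal matrix by column operations, carried out in the Fock-Goncharov quantum torus itself, and each operation preserves the relations of $\SL_n^q$.
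\end{abstract}

\maketitle

The $\SL_n(\mathbb{C})$-character variety of a punctured surface can be quantized topologically, by a skein algebra, or in coordinates, by letting the coordinates of Fock and Goncharov \cite{FG06a} commute up to powers of $q$. Quantum trace maps pass from the first quantization to the second; see \cite{BW11} for $n=2$, and \cite{Dou21, LY23} for higher rank.

These maps are assembled from local data. An ideal triangulation cuts a curve into arcs, each of which turns left or right in a triangle. The classical monodromy along such an arc is a triangular matrix of Laurent polynomials in $n$-th roots of the coordinates. Weyl ordering its entries gives a matrix $\vec{L}^\omega$ or $\vec{R}^\omega$ over the quantum torus $\T_n^\omega$ of the triangle. We reprove the main result of \cite{Dou24}.

\begin{theorem*}
For every $n \geq 2$ and every $q \in \mathbb{C}-\{0\}$, the entries of each of the matrices $\vec{L}^\omega$ and $\vec{R}^\omega$ satisfy the defining relations of $\SL_n^q$. Thus each matrix determines an algebra homomorphism $\SL_n^q \to \T_n^\omega$.
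\end{theorem*}

The precise statement is Theorem \ref{thm:main}. The idea is that, in a quantum matrix, one may add a column times $t$ to the next column, provided $t$ suitably $q$-commutes with the entries. This takes five lines to check. The matrix $\vec{L}^\omega$ arises from a diagonal matrix by such operations, and the required $q$-commutation amounts to one count of arrows in the quiver. The same count takes care of the Weyl ordering. The determinant is $1$ because the diagonal never changes.

Douglas \cite{Dou24} attaches an auxiliary quantum torus to each snake move and verifies the theorem there. He then embeds a subalgebra of $\T_n^\omega$ in the tensor product of these tori, applies the coproduct of $\SL_n^q$, and identifies the outcome with $\vec{L}^\omega$ by a regrouping algorithm. Chekhov and Shapiro \cite{CS23} obtained the theorem independently, by proving an $R$-matrix relation for the path matrices of planar networks and then normalizing; see also \cite{Cas14} for paths and quantum matrices. L\^e and Yu \cite{LY23} recover the results of \cite{CS23} from the structure of the reduced skein algebra of the triangle. The argument below needs no auxiliary algebra, embedding, coproduct, network, $R$-matrix or skein theory, and it quotes no earlier result.

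Its ingredients do have a history. Products of elementary matrices whose parameters $q$-commute according to the Cartan matrix come from Feigin's homomorphism. The closest earlier work is that of Berenstein \cite[Theorem 0.1 and Proposition 0.8]{Ber96}, who treats such products for the quantum unipotent group over $\mathbb{C}(q)$ by means of $q$-exponentials in a braided bialgebra. Our Proposition \ref{prop:column} is an elementary counterpart of that result, one factor at a time. Passing from cluster coordinates to factorization parameters by moving diagonal matrices is standard; compare \cite{FG06b}, and \cite{Pop14} in the quantum setting. That Feigin's homomorphism appears in quantum cluster coordinates was noted in \cite{SS19, Ip17}. What we add is a direct route from these ideas to the Weyl-ordered, normalized matrices $\vec{L}^\omega$ and $\vec{R}^\omega$.

\section{Fock-Goncharov matrices}

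Fix $n \geq 2$. All variables in this section commute.

\subsection{Discrete triangle}

Let $\Theta_n$ be the set of triples $(a,b,c)$ of nonnegative integers with sum $n$. Let $\T_n^1$ be the complex Laurent polynomial algebra with one variable $X_{abc}^{1/n}$ for each point of $\Theta_n$ other than the three corners. A \emph{monomial} is a product $u=\prod_\nu X_\nu^{u_\nu}$ with exponents $u_\nu \in \frac1n\mathbb{Z}$. The coordinates on the three sides are also written
\[
Z_j = X_{j,0,n-j}, \qquad Z'_j = X_{j,n-j,0}, \qquad Z''_j = X_{0,j,n-j} \qquad (1 \leq j \leq n-1).
\]

\subsection{Classical left and right matrices}

Denote the $n\times n$ matrix units by $\vec{E}_{ij}$, and put
\begin{align*}
\vec{H}_a(X) &= X^{-a/n}\,\mathrm{diag}(\underbrace{X,\dots,X}_{a},1,\dots,1) && (0 \leq a \leq n),\\
\vec{U}_a(t) &= \vec{I} + t\,\vec{E}_{a,a+1} && (1 \leq a \leq n-1).
\end{align*}
In particular $\vec{H}_0(X)=\vec{H}_n(X)=\vec{I}$. Products of matrices are written with the index increasing from left to right.

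\begin{definition}\label{def:classical}
The \emph{classical left and right matrices} are
\begin{align*}
\vec{L} &= \prod_{j=1}^{n-1}\vec{H}_j(Z_j)\cdot
\prod_{b=1}^{n-1}\prod_{a=1}^{n-b}\Big(\vec{H}_{a-1}(X_{a-1,\,b,\,n-a-b+1})\,\vec{U}_a(1)\Big)\cdot
\prod_{j=1}^{n-1}\vec{H}_j(Z'_j),\\
\vec{R} &= \prod_{j=1}^{n-1}\vec{H}_j(Z_j)\cdot
\prod_{b=1}^{n-1}\prod_{a=1}^{n-b}\Big(\vec{H}_{n-a+1}(X_{n-a-b+1,\,b,\,a-1})\,\vec{U}_{n-a}(1)^{\mathsf T}\Big)\cdot
\prod_{j=1}^{n-1}\vec{H}_j(Z''_j).
\end{align*}
\end{definition}

\begin{remark}
In the notation of \cite{Dou24}, $\vec{H}_j$ is $\vec{S}^{\mathrm{edge}}_j$, and the factors in parentheses are $\vec{S}^{\mathrm{left}}_a$ and $\vec{S}^{\mathrm{right}}_a$. So $\vec{L}=\vec{M}^{\mathrm{edge}}(\vec{Z})\vec{M}^{\mathrm{left}}(\vec{X})\vec{M}^{\mathrm{edge}}(\vec{Z}')$ and $\vec{R}=\vec{M}^{\mathrm{edge}}(\vec{Z})\vec{M}^{\mathrm{right}}(\vec{X})\vec{M}^{\mathrm{edge}}(\vec{Z}'')$, the indices $k,\ell$ used there being $n-b,a$.
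\end{remark}

\subsection{Collecting the diagonal factors}

For $1 \leq a \leq n-1$ and $0 \leq b \leq n-a$, abbreviate $X_{a,b,n-a-b}$ to $X_{ab}$, and put
\[
Y_{ab} = X_{ab}\,X_{a,b+1}\cdots X_{a,n-a}.
\]
Let $\vec{D}=\mathrm{diag}(D_1,\dots,D_n)=\prod_{a=1}^{n-1}\vec{H}_a(Y_{a0})$. Each $D_i$ is a product of fractional powers of the $Y_{a0}$, and
\begin{equation}\label{eq:D}
D_a/D_{a+1}=Y_{a0}, \qquad\qquad D_1D_2\cdots D_n=1.
\end{equation}

\begin{lemma}\label{lem:factor}
We have $\displaystyle \vec{L}=\vec{D}\prod_{b=1}^{n-1}\prod_{a=1}^{n-b}\vec{U}_a(Y_{ab}^{-1})$.
\end{lemma}

\begin{proof}
The matrix $\vec{U}_a(t)$ commutes with $\vec{H}_{j}(X)$ for $j\neq a$, while $\vec{U}_a(t)\vec{H}_a(X)=\vec{H}_a(X)\vec{U}_a(tX^{-1})$. For $1\leq a\leq n-1$ and $0\leq s\leq n-a$, the factor $\vec{H}_a(X_{as})$ occurs once in $\vec{L}$, and it lies to the right of the factor $\vec{U}_a(1)$ indexed by $(a,b)$ exactly when $s\geq b$. Move all the diagonal factors to the left.
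\end{proof}

\section{Quantum matrices}

Fix $q\in\mathbb{C}-\{0\}$ and a $2n^2$-th root $\omega^{1/2}$ of $q$. Fractional powers of $q$ are understood as integer powers of $\omega^{1/2}$.

\subsection{Quantum torus and Weyl ordering}

Form a quiver on the non-corner points of $\Theta_n$, with an arrow $\mu\to\nu$ whenever
\[
\nu-\mu\in\{(0,1,-1),\ (1,-1,0),\ (-1,0,1)\}.
\]
An arrow has weight $1$ if it runs along a side of the triangle, and weight $2$ otherwise. For an arrow $\mu\to\nu$, let $\vec{P}_{\mu\nu}=-\vec{P}_{\nu\mu}$ be its weight, and let all other $\vec{P}_{\mu\nu}$ be zero. For monomials $u,v$, put
\[
\langle u,v\rangle=\sum_{\mu,\nu}\vec{P}_{\mu\nu}\,u_\mu v_\nu .
\]
This pairing is antisymmetric, and $\langle u,vv'\rangle=\langle u,v\rangle+\langle u,v'\rangle$.

\begin{definition}
The \emph{Fock-Goncharov quantum torus} $\T_n^\omega$ is the algebra with invertible generators $X_\nu^{1/n}$ and relations $X_\mu^{1/n}X_\nu^{1/n}=\omega^{\vec{P}_{\mu\nu}}X_\nu^{1/n}X_\mu^{1/n}$. The \emph{Weyl ordering} is the linear isomorphism $[-]:\T_n^1\to\T_n^\omega$ given by
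\[
[X_{\nu_1}^{r_1}\cdots X_{\nu_m}^{r_m}]=q^{-\frac12\sum_{i<j}\vec{P}_{\nu_i\nu_j}r_ir_j}\,X_{\nu_1}^{r_1}\cdots X_{\nu_m}^{r_m}.
\]
It is applied to matrices entry by entry. The \emph{quantum left and right matrices} are $\vec{L}^\omega=[\vec{L}]$ and $\vec{R}^\omega=[\vec{R}]$.
\end{definition}

Directly from the definition, monomials multiply by the rule
\begin{equation}\label{eq:weyl}
[u][v]=q^{\langle u,v\rangle/2}\,[uv]=q^{\langle u,v\rangle}\,[v][u].
\end{equation}

\subsection{Main result}

\begin{definition}
An $n\times n$ matrix $\vec{M}$ over an algebra $\T$ belongs to $\Mat_n^q(\T)$ if each of its $2\times2$ submatrices $\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$ satisfies
\begin{equation}\tag{$\ast$}\label{eq:relations}
\begin{gathered}
zx=qxz,\qquad wy=qyw,\\
yx=qxy,\qquad wz=qzw,\qquad yz=zy,\qquad wx-xw=(q-q^{-1})yz.
\end{gathered}
\end{equation}
It is a \emph{$\T$-point of $\SL_n^q$} if, in addition, the quantum determinant
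\[
\mathrm{Det}^q(\vec{M})=\sum_{\sigma\in\mathfrak{S}_n}(-q^{-1})^{\ell(\sigma)}\,\vec{M}_{1\sigma(1)}\cdots\vec{M}_{n\sigma(n)}
\]
equals $1$. Here $\ell(\sigma)$ is the number of inversions of $\sigma$.
\end{definition}

When $\vec{M}$ is triangular, only the term $\vec{M}_{11}\cdots\vec{M}_{nn}$ of this sum survives.

\begin{theorem}\label{thm:main}
The matrices $\vec{L}^\omega$ and $\vec{R}^\omega$ are $\T_n^\omega$-points of $\SL_n^q$.
\end{theorem}

The proof is given in \S\ref{sec:proof}. It also shows that Lemma \ref{lem:factor} survives quantization, in the form
\begin{equation}\tag{$\ast\ast$}\label{eq:qfactor}
\vec{L}^\omega=[\vec{D}]\prod_{b=1}^{n-1}\prod_{a=1}^{n-b}\vec{U}_a(t_{ab}),\qquad\qquad t_{ab}=q^{1/2}\,[Y_{ab}^{-1}].
\end{equation}

\subsection{Example}

Let $n=4$, and write $X_1=X_{112}$, $X_2=X_{211}$, $X_3=X_{121}$. The relations of $\T_4^\omega$ include $Z_3Z_2=qZ_2Z_3$ and $X_1X_3=q^2X_3X_1$. We have
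\[
Y_{10}=Z_1X_1X_3Z_1',\qquad Y_{20}=Z_2X_2Z_2',\qquad Y_{30}=Z_3Z_3',
\]
and $Y_{ab}$ is obtained by deleting the first $b$ letters of $Y_{a0}$. By \eqref{eq:qfactor},
\[
\begin{pmatrix}\vec{L}^\omega_{13}&\vec{L}^\omega_{14}\\ \vec{L}^\omega_{23}&\vec{L}^\omega_{24}\end{pmatrix}
=
\begin{pmatrix}
[D_1](t_{11}t_{21}+t_{11}t_{22}+t_{12}t_{22})&[D_1]\,t_{11}t_{21}t_{31}\\
{[D_2]}(t_{21}+t_{22})&[D_2]\,t_{21}t_{31}
\end{pmatrix},
\]
where $D_1=Y_{10}^{3/4}Y_{20}^{1/2}Y_{30}^{1/4}$ and $D_2=D_1Y_{10}^{-1}$. These are the four entries written out in \cite[\S2.5]{Dou24}.

\section{Quantum column operations: proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Adding a column to the next one}

\begin{proposition}\label{prop:column}
Let $\vec{M}\in\Mat_n^q(\T)$ and $1\leq k\leq n-1$, and put $\epsilon_j=\delta_{jk}-\delta_{j,k+1}$. If $t\in\T$ satisfies $t\,\vec{M}_{ij}=q^{\epsilon_j}\,\vec{M}_{ij}\,t$ for all $i,j$, then $\vec{M}\,\vec{U}_k(t)\in\Mat_n^q(\T)$.
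\end{proposition}

\begin{proof}
Only column $k+1$ changes. In a submatrix $\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$ on columns $k$ and $k+1$, the entries $y,w$ become $y'=y+xt$ and $w'=w+zt$. The relation $zx=qxz$ is untouched. Moving $t$ to the right gives the other five:
\begin{align*}
y'x&=yx+qx^2t=qxy',\\
w'z&=wz+qz^2t=qzw',\\
y'z&=yz+qxzt=zy+zxt=zy',\\
w'x-xw'&=(wx-xw)+(qzx-xz)t=(q-q^{-1})(zy+zxt)=(q-q^{-1})y'z,\\
w'y'-qy'w'&=(wy-qyw)+(wx-xw+q^{-1}zy-qyz)t+q(zx-qxz)t^2=0.
\end{align*}
In particular, the relations within the new column hold.

There remain the relations in the second line of \eqref{eq:relations}, between the new column and a column $j\neq k,k+1$. These are linear in each of the two columns. Column $j$ satisfies the same such relations with column $k$ as with the old column $k+1$, because it lies on the same side of both. Since it commutes with $t$, it satisfies them with the new column too.
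\end{proof}

\subsection{Counting arrows}

Write $(a,b)\prec(a',b')$ if $b<b'$, or if $b=b'$ and $a<a'$. The pairs $(a,0)$ come first, and the others follow in the order of the factors in Lemma \ref{lem:factor}.

\begin{lemma}\label{lem:count}
We have $\langle Y_{a0},Y_{a'0}\rangle=0$ for all $a,a'$. If $(a,b)\prec(a',b')$ and $b'\geq1$, then
\[
\langle Y_{ab},Y_{a'b'}\rangle=2\delta_{aa'}-\delta_{a,a'+1}-\delta_{a+1,a'}.
\]
\end{lemma}

\begin{proof}
The pairing is the total weight of the arrows from a variable of $Y_{ab}$ to a variable of $Y_{a'b'}$, minus the total weight of those going back. There are no such arrows if $|a-a'|\geq2$. If $a=a'$ and $b<b'$, the pairing equals $\langle X_{ab}\cdots X_{a,b'-1},Y_{ab'}\rangle$. This is $2$, from the single arrow $X_{a,b'-1}\to X_{ab'}$.

Now consider $Y_{ab}$ and $Y_{a+1,b'}$, for any $b,b'$. The arrows between them are
\begin{align*}
X_{as}&\to X_{a+1,s-1} &&\text{for }\max(b,b'+1)\leq s\leq n-a,\\
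X_{a+1,s}&\to X_{as} &&\text{for }\max(b,b')\leq s\leq n-a-1.
\end{align*}
All have weight $2$, with two exceptions of weight $1$: the arrow $s=n-a$ in the first line, which is always present, and the arrow $s=0$ in the second, which is present exactly when $b=b'=0$. Therefore
\[
\langle Y_{ab},Y_{a+1,b'}\rangle=1-2\big(\max(b,b'+1)-\max(b,b')\big)+\delta_{b0}\delta_{b'0}
=\begin{cases}
0&\text{if }b=b'=0,\\
-1&\text{if }b\leq b'\text{ and }b'\geq1,\\
1&\text{if }b>b'.
\end{cases}
\]
The last case is the one in which $(a+1,b')\prec(a,b)$, and there antisymmetry gives the required value $-1$.
\end{proof}

\subsection{Finishing the proof for the left matrix}

We show by induction that $[\vec{M}]\in\Mat_n^q(\T_n^\omega)$ for each initial segment $\vec{M}$ of the product in Lemma \ref{lem:factor}.

We start with $\vec{M}=\vec{D}$. Lemma \ref{lem:count} gives $\langle D_i,D_j\rangle=0$, so the $[D_i]$ commute. For a diagonal matrix, this is all that \eqref{eq:relations} requires.

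Suppose the claim holds for $\vec{M}$, and let the next factor be $\vec{U}_k(u)$, where $u=Y_{kb}^{-1}$ and $b\geq 1$. Put $\epsilon_j=\delta_{jk}-\delta_{j,k+1}$. Lemma \ref{lem:count} says that
\begin{equation}\label{eq:step}
\langle u,Y_{as}\rangle=\langle Y_{as},Y_{kb}\rangle=\epsilon_a-\epsilon_{a+1}\qquad\text{for all }(a,s)\prec(k,b).
\end{equation}
By \eqref{eq:D} and the case $s=0$, the $n$ numbers $\langle u,D_i\rangle-\epsilon_i$ are equal to one another and have sum zero. Hence $\langle u,D_i\rangle=\epsilon_i$. Multiplying out, we see that $\vec{M}$ is upper triangular, and that for $i \leq j$ the entry $\vec{M}_{ij}$ is a (possibly empty) sum of monomials
\[
m=D_i\prod_{a=i}^{j-1}Y_{a s_a}^{-1}\qquad\text{with all }(a,s_a)\prec(k,b).
\]
For each of them, \eqref{eq:step} gives
\[
\langle u,m\rangle=\epsilon_i-\sum_{a=i}^{j-1}(\epsilon_a-\epsilon_{a+1})=\epsilon_j .
\]
Put $t=q^{1/2}[u]$. By \eqref{eq:weyl}, and since $\epsilon_k=1$, we obtain
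\[
t\,[\vec{M}_{ij}]=q^{\epsilon_j}\,[\vec{M}_{ij}]\,t\qquad\text{and}\qquad[\vec{M}_{ik}\,u]=[\vec{M}_{ik}]\,t .
\]
The second identity says that $[\vec{M}\,\vec{U}_k(u)]=[\vec{M}]\,\vec{U}_k(t)$. By the first identity and Proposition \ref{prop:column}, this matrix lies in $\Mat_n^q(\T_n^\omega)$. This completes the induction, and proves \eqref{eq:qfactor} as well.

Finally, $\vec{L}^\omega$ is upper triangular with diagonal entries $[D_i]$. As $\langle D_i,D_j\rangle=0$, equations \eqref{eq:weyl} and \eqref{eq:D} give
\[
\mathrm{Det}^q(\vec{L}^\omega)=[D_1]\cdots[D_n]=[D_1\cdots D_n]=1.
\]

\subsection{The quantum right matrix}

Let $\theta$ be the automorphism $X_{abc}^{1/n}\mapsto X_{cba}^{-1/n}$ of $\T_n^1$. Exchanging $a$ and $c$ reverses every arrow of the quiver and preserves the weights, so $\langle\theta u,\theta v\rangle=\langle v,u\rangle$. By \eqref{eq:weyl}, the linear map $\widehat\theta:[u]\mapsto[\theta u]$ is an anti-automorphism of $\T_n^\omega$.

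Let $\vec{J}$ be the permutation matrix of $i\mapsto n+1-i$. Then $\vec{J}\,\vec{H}_a(X^{-1})\,\vec{J}=\vec{H}_{n-a}(X)$ and $\vec{J}\,\vec{U}_a(1)\,\vec{J}=\vec{U}_{n-a}(1)^{\mathsf T}$. Comparing factors in Definition \ref{def:classical} gives $\vec{R}=\vec{J}\,\theta(\vec{L})\,\vec{J}$, and so
\[
\vec{R}^\omega_{ij}=\widehat\theta\big(\vec{L}^\omega_{n+1-i,\,n+1-j}\big).
\]
The system \eqref{eq:relations} is unchanged when we reverse all products and exchange $x\leftrightarrow w$ and $y\leftrightarrow z$. Hence $\vec{R}^\omega\in\Mat_n^q(\T_n^\omega)$. This matrix is lower triangular, and $\mathrm{Det}^q(\vec{R}^\omega)=\widehat\theta\big([D_1]\cdots[D_n]\big)=1$. Theorem \ref{thm:main} is proved. \qed

\end{document}
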